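\documentclass[11pt]{article}
\usepackage[margin=.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\inte}{int}

\title{Informational Autocrats, Fragmented Societies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent An autocrat controls what citizens with different preferences and beliefs learn about his competence. Gitmez and Molavi show that he manipulates information less when opinion is more dispersed, provided that opinion is single-peaked or single-dipped and that dispersion takes a particular form. We remove both restrictions. For arbitrary smooth distributions of opinion, we give a necessary and sufficient condition for one society to receive more information than another, whatever evidence the autocrat holds. This ranking holds for all evidence as soon as it holds for evidence with three outcomes. Without smoothness, four outcomes suffice for a one-sided version of the ranking. Neither number can be lowered. The results apply to mean-based persuasion in general, including payoffs that violate the crater property of Curello and Sinander.
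\end{abstract}

\section{Introduction}

A ruler who relies on propaganda must address supporters and skeptics with the same message. How much truth that message contains depends on how opinion is distributed. \citet{GM} formalize this dependence by summarizing citizens' preferences and beliefs in a \emph{virtual density}. Their main theorem compares two single-peaked densities, one an increasing convex transformation of the other, and shows that the flatter one leads to less manipulation. A companion theorem covers single-dipped densities.

Many societies fit neither description. Opinion may cluster around several camps, and two distributions of opinion are seldom transformations of one another. Rulers also work with imperfect evidence, such as economic statistics or reports from the front, and must decide which grades of evidence to lump together. This paper asks when one society receives more information than another for \emph{every} kind of evidence, with no restriction on the shape of either society.

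Our main result, Theorem \ref{thm:main}, answers the question with an explicit condition that is both necessary and sufficient. Part of the condition is known: the autocrat must be less willing to pool evidence into any given message. The new part concerns evidence on the boundary between two messages. If he remains willing to pool across such a boundary in the new society, then the boundary must stay exactly where it was. The theorem also shows that any failure of the ranking can be detected using evidence with three outcomes.

The condition has three consequences. First, the shape restrictions of \citet{GM} are essentially necessary for their order to work. Second, with several camps, small changes in opinion may be unranked while large changes are ranked. In one family of societies, stretching the pattern of opinion reduces manipulation for all evidence if and only if the stretch factor is at least $\sqrt3$. Third, for analytic densities the boundary condition reduces to a simple dichotomy. Finally, Theorem \ref{thm:four} drops smoothness. Three outcomes are then too few, but four are enough to guarantee that every optimal policy in one society is more informative than some optimal policy in the other.

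\paragraph*{Related Literature.} We use the persuasion framework of \citet{KG} and, as in \citet{GM}, the treatment of heterogeneous priors of \citet{AC}. Comparative statics for particular shifts were obtained by \citet{KMZ} for convex--concave payoffs, by \citet{Y} for binary priors, and by \citet{GM} and \citet{GMS} under both restrictions.

The closest work, and the strongest we know, is \citet{CS}. Their first theorem shows that an order called \emph{coarse convexity} characterizes the payoff shifts that never make the optimal signal strictly less informative. This allows the two signals to be incomparable. Their second theorem shows, under regularity conditions, that a \emph{crater property} of a payoff $u$ is necessary and sufficient for \emph{every} coarsely more convex $v$ to yield a more informative signal. It does not say which $v$ do so when $u$ lacks that property. Theorem \ref{thm:main} settles this for every differentiable pair $(u,v)$. Our conditions (D1) and (D2) restate coarse convexity. The word ``crater,'' and the insight that crossing tangents obstruct comparative statics, are also theirs. Our contributions are condition (D3), the exact characterization, and the three- and four-outcome tests. The proofs use the price functions of \citet{K} and \citet{DM}.

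\section{Setup}

\subsection{The Model}

Preferences and beliefs are those of \citet{GM}. The autocrat is competent ($\theta=1$) or not ($\theta=0$), and he assigns prior probability $p_s\in(0,1)$ to being competent. Citizen $r\in[0,1]$ has prior $p_r$ and cost $c_r$, both in $(0,1)$. She receives $\theta-c_r$ if she supports him and zero otherwise. He maximizes expected support.

We allow a richer informational environment. Everyone may already have seen some public \emph{news} about $\theta$. The media then obtain \emph{evidence}, an arbitrary further signal about $\theta$. All agents agree on the distribution of these signals given $\theta$.

\paragraph{Timing.}
\begin{enumerate}
\item The public news is observed.
\item The autocrat publicly commits to a policy, which maps evidence into random messages.
\item The evidence is realized and the message is published.
\item Citizens update their beliefs and decide whether to support him.
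\end{enumerate}
The model of \citet{GM} is the case with no news and fully revealing evidence.

\subsection{An Equivalent Representative-Citizen Problem}

Let $\mu$ be the posterior of a representative citizen whose prior is $p_s$. By Bayes' rule, citizen $r$ supports the autocrat when $\mu$ is at least the threshold $\tau_r$ given by
\[
\frac{\tau_r}{1-\tau_r}=\frac{c_r}{1-c_r}\cdot\frac{1-p_r}{p_r}\cdot\frac{p_s}{1-p_s}.
\]
The autocrat's \emph{value function} is the distribution function of these thresholds, and its derivative is the virtual density. We identify a society with its value function and compare two societies, $u$ and $v$. Value functions are continuous on $[0,1]$ throughout. A society is \emph{smooth} if its value function is differentiable on $(0,1)$, as it is in \citet{GM}.

Given the news, let $E$ be the distribution of $\mu$ that would result from publishing the evidence. We call $E$ the \emph{environment}. Every distribution on $[0,1]$ with an interior mean arises from some news and evidence, and evidence with $k$ outcomes gives at most $k$ support points. Write $F\preceq E$ if $F$ is a mean-preserving contraction of $E$. These are exactly the distributions of $\mu$ that a policy can induce \citep{B}. In society $u$, the autocrat therefore solves
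\[
W_u(E)=\max_{F\preceq E}\int u\,dF .
\]
We call the maximizers \emph{$u$-optimal}. This is the standard mean-based persuasion problem with prior $E$. Our two theorems never use the monotonicity of $u$ and $v$, so they apply to that problem in general.

\section{Information Manipulation in Smooth Societies}\label{sec:main}

\subsection{A Measure of Information Manipulation}

Since $\theta$ is binary, $F\preceq G$ means that $G$ is Blackwell more informative about $\theta$ than $F$. As in \citet{CS}, we handle ties with the weak set order.

\begin{definition}
The autocrat \emph{manipulates information less} in $v$ than in $u$, in environment $E$, if
\begin{itemize}
\item[(M1)] for every $v$-optimal $G$ there is a $u$-optimal $F\preceq G$; and
\item[(M2)] for every $u$-optimal $F$ there is a $v$-optimal $G\succeq F$.
\end{itemize}
\end{definition}

The two requirements coincide when optimal distributions are unique. For the two-message policies of \citet{GM}, the definition reduces to their comparison of misreporting probabilities.

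\subsection{A Measure of Dispersion}

Let $u$ and $v$ be smooth, and let $T_y$ and $S_y$ be their respective tangent lines at $y\in(0,1)$. If $u\le T_y$ near $y$, the \emph{reach} $J_u(y)$ is the largest interval around $y$ on which $u\le T_y$. Otherwise $J_u(y)=\{y\}$. Define $J_v(y)$ in the same way. The reach is the range of evidence that the autocrat is willing to pool into a message with posterior $y$.

\begin{definition}
A \emph{crater} of $u$ is a triple $(y,X,w)$ in $(0,1)$, with $X$ strictly between $y$ and $w$ in either order, such that
\[
X\in J_u(y)\cap J_u(w),\qquad T_y(X)=T_w(X),\qquad (w-y)\bigl(u'(w)-u'(y)\bigr)>0 .
\]
\end{definition}

A crater describes two messages, with posteriors $y$ and $w$, that the autocrat is willing to use together. Evidence $X$ lies on the boundary between them.

\begin{definition}\label{def:order}
Society $v$ is \emph{effectively more dispersed} than society $u$ if:
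\begin{itemize}
\item[(D1)] whenever $u$ lies weakly below its chord over an interval, so does $v$;
\item[(D2)] $J_v(y)\subseteq J_u(y)$ for every $y\in(0,1)$;
\item[(D3)] for every crater $(y,X,w)$ of $u$ with $X\in\inte J_v(y)$, we have $S_w(X)=S_y(X)$, and $v\le S_w$ on the part of $J_u(w)$ that lies on the same side of $X$ as $w$.
\end{itemize}
\end{definition}

Conditions (D1) and (D2) together say that $v$ is coarsely more convex than $u$.\footnote{Coarse convexity is (D1) plus the requirement that, on such an interval, $v$ be strictly below its chord wherever $u$ is. If $v$ meets its chord at an interior point $y$, the interval lies in $J_v(y)$, so under (D2) $u$ meets its chord at $y$ too. Conversely, if an interval around $y$ lies in $J_v(y)$ but not in $J_u(y)$, the concave envelope of $u$ on it contains a chord that passes strictly above $u(y)$, and the requirement fails for that chord.} The order extends that of \citet{GM}, as we verify below. Because it is exact, it also ranks some changes in opinion that are not spreads in the everyday sense.

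\subsection{Dispersion and Information Manipulation}

\begin{theorem}\label{thm:main}
For any two smooth societies $u$ and $v$, the following are equivalent:
\begin{itemize}
\item[(a)] The autocrat manipulates information less in $v$ than in $u$ in every environment.
\item[(b)] He does so in every environment with at most three support points.
\item[(c)] Society $v$ is effectively more dispersed than society $u$.
\end{itemize}
In (b), three cannot be replaced by two.
\end{theorem}

To see the role of (D3), suppose that in society $u$ the autocrat reports only whether the evidence is above or below $X$. Moving this cutoff in either direction destroys some information, even though it creates other information. A more informative policy must therefore still separate the evidence at $X$. One way to achieve this is for pooling across $X$ to lose its appeal. The other is for $X$ to remain the exact point of indifference between the two messages. The difficult part of the theorem is that these restrictions on pairs of messages control policies with any number of messages.

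\section{Monolithic, Divided, and Fragmented Societies}\label{sec:shapes}

Call a density on $(0,1)$ \emph{single-peaked} if it is continuous, strictly increasing up to some point of $[0,1]$, and strictly decreasing afterward. Define \emph{single-dipped} symmetrically.

\begin{proposition}\label{prop:GM}
Let $u$ and $v$ be smooth, and let $\alpha:\mathbb R_+\to\mathbb R_+$ be strictly increasing and convex.
\begin{itemize}
\item[(i)] If $u'$ is single-peaked or single-dipped, then (D2) implies (D1) and (D3).
\item[(ii)] If $u'=\alpha\circ v'$ and both densities are single-peaked, or $v'=\alpha\circ u'$ and both are single-dipped, then $v$ is effectively more dispersed than $u$.
\item[(iii)] Suppose that $v$ is effectively more dispersed than $u$, both densities are continuous, and $\alpha$ is strictly convex. If $u'=\alpha\circ v'$, both densities are quasiconcave. If $v'=\alpha\circ u'$, both are quasiconvex.
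\end{itemize}
\end{proposition}

Part (ii) and Theorem \ref{thm:main} give Theorems 1 and 2 of \citet{GM} in every environment. Up to regularity conditions, this much also follows from \citet{CS}. Part (iii) shows that strictly convex transformations cannot rank societies of any other shape. For such \emph{fragmented} societies, (D3) matters. It takes a simple form when densities are analytic, as finite mixtures of Beta densities are.

\begin{proposition}\label{prop:analytic}
Let $u$ and $v$ be real analytic on $(0,1)$. Then $v$ is effectively more dispersed than $u$ if and only if one of the following holds:
\begin{itemize}
\item[(i)] $v'=\lambda u'+1-\lambda$ for some $\lambda>0$, so that the two societies have the same optimal policies;
\item[(ii)] (D1) and (D2) hold, and no crater $(y,X,w)$ of $u$ has $X\in\inte J_v(y)$.
\end{itemize}
\end{proposition}

\begin{example}\label{ex}
For $\beta\in(0,1)$, consider the virtual density
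\[
h_\beta(\mu)=1+\tfrac12\bigl(\beta^2z-z^3\bigr),\qquad z=2\mu-1 .
\]
It has a camp of loyalists at $z=-1$, a trough at $z=-\beta/\sqrt3$, and a camp of skeptics at $z=\beta/\sqrt3$. Let $u'=h_\beta$ and $v'=h_\gamma$, where $\beta<\gamma<1$. The autocrat manipulates information less in $v$ in every environment with two support points. He does so in every environment if and only if
\[
\gamma\ge\sqrt3\,\beta .
\]
Here $v$ is coarsely more convex than $u$ for every $\gamma>\beta$, so coarse convexity does not detect the threshold.
\end{example}

\section{Societies with Sharp Cleavages}\label{sec:kinks}

We now allow the virtual density to jump, or not to exist at all. A value function may then have many supporting lines at one point. The line that suits the evidence on its left need not suit the evidence on its right, and it takes a fourth outcome to expose the conflict.

\begin{theorem}\label{thm:four}
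Let $u$ and $v$ be continuous. If (M1) holds in every environment with at most four support points, then it holds in every environment.
\end{theorem}

\begin{proposition}\label{prop:kink}
There are societies $u$ and $v$, each with a virtual density that is continuous except for one jump, such that (M1) and (M2) hold in every environment with at most three support points, but (M1) fails in an environment with four.
\end{proposition}

Thus four is optimal in Theorem \ref{thm:four}, and smoothness cannot be dropped from Theorem \ref{thm:main}.

\section{Conclusion}

We have identified exactly which changes in a smooth society make an autocrat more forthcoming, whatever evidence he holds. When opinion is single-peaked or single-dipped, it is enough that he become less willing to pool evidence. When there are several camps, he must also keep in place every boundary between messages across which he is still willing to pool.

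Two questions about nonsmooth societies remain. Theorem \ref{thm:four} concerns (M1), which implies (M2) whenever the $u$-optimal distribution is unique. We have not determined whether four outcomes also suffice for (M2) when there are ties. We have also not treated mass points in the distribution of thresholds.

\appendix
\section*{Appendices}

\section{Proofs for Section \ref{sec:main}}

We allow measures of any finite mass. Put $I_F(z)=\int(z-x)_+\,dF(x)$. For measures with the same mass and mean, $F\preceq G$ if and only if $I_F\le I_G$.

A policy decomposes $E$ into \emph{messages}, each identified with the measure of evidence that it pools. The \emph{hull} of a measure is the convex hull of its support. A policy for $E$ that induces $G$ can be composed with a policy for $G$ that induces $F$, giving a policy for $E$ that induces $F$. A \emph{contact} of a majorant of a function $f$ is a point where it equals $f$.

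Condition (M1) says that $W_u(G)=W_u(E)$ for every $v$-optimal $G$. All hypotheses of the theorems are invariant under $\mu\mapsto1-\mu$, so we use mirror images of our lemmas freely.

\begin{lemma}\label{lem:price}
Let $f$ be continuous.
\begin{itemize}
\item[(i)] $W_f$ is positively homogeneous, superadditive, increasing in $\preceq$, and weakly continuous.
\item[(ii)] A finitely supported $E$ has an optimal policy with finitely many messages. It also has an \emph{$f$-price}: a convex majorant $P$ of $f$ on its hull, affine between consecutive atoms, with $\int P\,dE=W_f(E)$. In any optimal policy, each message has its mean at a contact of $P$, and $P$ is affine on its hull. Conversely, a policy that has these two properties for some convex majorant is optimal.
\item[(iii)] If $f$ is smooth, the price is unique and is continuous in the (positive) masses of the atoms.
\end{itemize}
\end{lemma}

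\begin{proof}
(i) Only continuity needs an argument. If probability measures $E_n$ converge to $E$, choose random variables $Z_n,Z$ with these laws and $\mathbb E|Z_n-Z|\to0$. For any jointly distributed message $M$, the $L^1$ distance between $\mathbb E[Z_n|M]$ and $\mathbb E[Z|M]$ is at most $\mathbb E|Z_n-Z|$. Now use the uniform continuity of $f$.

(ii) On the simplex over the atoms, $W_f$ is the concave envelope of $f$ evaluated at the mean. Carath\'eodory's theorem gives a finite optimal policy. A supergradient $p$ at $E$ satisfies $p\cdot E=W_f(E)$ and $p\cdot\tilde E\ge W_f(\tilde E)$ for all $\tilde E$ on these atoms. Taking $\tilde E$ with at most two atoms shows that the lower convex envelope $P$ of $p$ majorizes $f$. For any convex majorant $P$ and any $F\preceq E$,
\[
\int f\,dF\le\int P\,dF\le\int P\,dE .
\]
The remaining claims follow from these inequalities and their equality cases.

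(iii) Fix an optimal policy. At an atom that belongs to a message with mean $y$, every price equals $f(y)$ if the message is a point mass, and equals the tangent at $y$ otherwise. This gives uniqueness. Prices are locally bounded in the masses and limits of prices are prices, which gives continuity.
\end{proof}

\begin{lemma}\label{lem:finite}
Let $u$ and $v$ be continuous. To prove (M1) in all environments, it suffices to treat finitely supported $E$ and $G$. To prove (M2), it suffices to treat finitely supported $E$ and $F$.
\end{lemma}

\begin{proof}
Let $H$ be $f$-optimal for $E$, and view a policy that induces it as a distribution $\pi$ over probability measures on $[0,1]$. Call such a distribution efficient if it is $f$-optimal for its own barycenter. By superadditivity, any distribution with a bounded density with respect to $\pi$ is efficient. By continuity, weak limits of efficient distributions are efficient. Hence every finitely supported distribution on the support of $\pi$ is efficient.

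Approximate $\pi$ by such distributions, and replace each of their finitely many messages by a nearby finitely supported contraction. This keeps the induced distribution feasible and shrinks the feasible set. We obtain finitely supported $(H_n,E_n)\to(H,E)$ with $H_n$ optimal for $E_n$. Both claims follow by passing to the limit, along a subsequence for (M2).
\end{proof}

For the rest of this appendix, $u$ and $v$ are smooth.

\subsection*{Necessity}

\begin{lemma}\label{lem:nec}
In Theorem \ref{thm:main}, (b) implies (c).
\end{lemma}

\begin{proof}
Let $E$ have two atoms $a<b$ and mean $y$. Full disclosure is optimal exactly when the value function lies below its chord on $[a,b]$, so (M2) gives (D1). No disclosure is optimal exactly when $[a,b]$ lies in the reach of $y$, so (M1) gives (D2).

For (D3), take a crater with $y<X<w$ and $X\in\inte J_v(y)$. Choose $s<y$ in $J_v(y)$, and put $r=\max J_v(y)$ and $t=\max J_u(w)$. Since $u(w)>T_y(w)$, (D2) gives $X<r<w<t$.

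Fix $X'\in(X,r)$. Let $m$ be the line through $(X',S_y(X'))$ of least slope that majorizes $v$ on $[r,t]$. It is steeper than $S_y$, so it touches $v$ at some $w'\in(r,t]$, and $\max\{S_y,m\}$ majorizes $v$ on $[s,t]$. Form $E$ from a message on $\{s,X'\}$ with mean $y$ and a message on $\{X',t\}$ with mean $w'$. Give them positive weights such that $E$ has mean below $X$. This policy is $v$-optimal. By (M1), composing it with some further policy gives a $u$-optimal policy for $E$. Let $P$ be the $u$-price of $E$.

Suppose that some composite message draws on both original messages. Then $P$ is affine on $[s,t]$. It has a contact $z\in[y,X)$, since some message has mean at most that of $E$. If $z=y$, then $P=T_y$. Otherwise $P(y)\ge T_y(y)$ and $P(z)\le T_y(z)$. In both cases $P(w)\le T_y(w)<u(w)$, which is impossible.

Hence $P=T_y$ on $[s,X']$ and $P(w')=u(w')$. On $[X',t]$, the function $P-T_w$ is affine, equals $-\eta:=T_y(X')-T_w(X')<0$ at $X'$, and is nonnegative at $w$. So $P>T_w\ge u$ on $(w,t]$. It follows that $w'\le w$ and $u(w')\ge T_w(w')-\eta$.

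Let $X'\downarrow X$ along a sequence for which $w'\to w_*\in[r,w]$. Then $u(w_*)=T_w(w_*)$. The lines $m$ converge to a line through $(X,S_y(X))$ that majorizes $v$ on $[X,t]$ and touches it at $w_*$. That line is $S_{w_*}$. If $w_*<w$, then $u$ lies below its chord on $[w_*,w]$, and (D1) gives $v(w)\ge S_{w_*}(w)$. So in all cases the limit line touches $v$ at $w$ and equals $S_w$. This is (D3).
\end{proof}

\subsection*{Sufficiency for (M1)}

Assume (D1)--(D3) from now on. If (D3) applies to a crater with $y<X<w$, then
\begin{equation}\label{eq:slope}
v'(w)>v'(y).
\end{equation}
Otherwise $v\le S_w\le S_y$ on $[X,w]$, so $w\in J_v(y)\subseteq J_u(y)$, contradicting $u(w)>T_y(w)$.

Fix a convex majorant $Q$ of $v$ on an interval. Say that $t$ is \emph{linked} to a contact $y$ of $Q$ if either $t=y$, or $Q$ is affine on an interval that contains $t$ and has $y$ in its interior. In the second case $Q=S_y$ on that interval, which lies in $J_v(y)\subseteq J_u(y)$. Call a point $(t,p)$ \emph{high} if $p\ge T_y(t)$ for some $y$ to which $t$ is linked, where $T_t(t)$ means $u(t)$. High points lie weakly above the graph of $u$.

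\begin{lemma}\label{lem:key}
Let $y<b<t$, with $b$ linked to $y$. Let $c$ be a line with slope at least $u'(y)$ such that $c(b)\ge T_y(b)$ and $(t,c(t))$ is high. Then $c\ge u$ on $[b,t]$.
\end{lemma}

\begin{proof}
Suppose that $u(z)>c(z)$ for some $z\in[b,t]$. Then $b<z<t$ and $u(z)>T_y(z)$. For $X\in(y,b)$, let $\ell$ be the line through $(X,T_y(X))$ of least slope that majorizes $u$ on $[b,t]$. It is steeper than $T_y$, so it majorizes $u$ on $[X,t]$ and $\ell(b)>u(b)$. The line through $(b,T_y(b))$ and $(z,u(z))$ is strictly above $c$ at $t$. Hence $\ell(t)>c(t)$ when $X$ is close to $b$. Fix such an $X$.

Then $\ell=T_w$ for some $w\in(b,t)$, we have $[X,t]\subseteq J_u(w)$, and $(y,X,w)$ is a crater with $X\in\inte J_v(y)$. By (D3) and \eqref{eq:slope}, the convex function $Q-S_w$ is negative at $b$. It is nonnegative at $w$. Therefore
\begin{equation}\label{eq:above}
Q>S_w\quad\text{to the right of }w .
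\end{equation}
By (D3) again, $Q$ has no contact in $J_u(w)$ to the right of $w$.

Since $(t,c(t))$ is high, $t$ is linked to some $\tilde y$ with $T_{\tilde y}(t)\le c(t)<T_w(t)$.

Suppose that $\tilde y>w$. Then $\tilde y\notin J_u(w)$, so $\tilde y>t$. Because $T_{\tilde y}\ge u$ on $[t,\tilde y]$, the line $T_w$ must cross $T_{\tilde y}$ from above at some $\tilde X\in(t,\tilde y)$, and $T_w\ge u$ on $[t,\tilde X]$. So $(\tilde y,\tilde X,w)$ is a crater with $\tilde X\in\inte J_v(\tilde y)$. Now (D3) gives $S_w(\tilde X)=S_{\tilde y}(\tilde X)=Q(\tilde X)$, contradicting \eqref{eq:above}.

Suppose instead that $\tilde y\le w$. Then $T_{\tilde y}(w)\ge T_w(w)$ and $T_{\tilde y}(t)<T_w(t)$, so $\tilde y<w$ and $T_w(\tilde y)<u(\tilde y)$. Hence $\tilde y<X$, and $Q$ is affine on $[X,t]$. Thus $Q(w)=S_y(w)<S_w(w)=v(w)$, again a contradiction.
\end{proof}

\begin{lemma}\label{lem:slopes}
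Let $t\le x\le y$ with $x\in(0,1)$, where $t$ and $y$ are contacts of $Q$ and $Q$ is affine on a neighborhood of $y$. If $T_x\ge u$ on $[t,y]$, then $u'(x)\ge u'(y)$. Consequently $T_x\ge T_y$ to the right of $y$.
\end{lemma}

\begin{proof}
We prove the mirror image: if $y<x\le t$ and $T_x\ge u$ on $[y,t]$, then $u'(x)\le u'(y)$. Suppose not, and take $b\in(y,x)$ linked to $y$. Then $T_x(b)>T_y(b)$. For small $\eps>0$, Lemma \ref{lem:key} applies to $c(z)=T_x(z)+\eps(z-t)$. But $c<u$ at $x$ if $x<t$, and just to the left of $x$ if $x=t$.
\end{proof}

\begin{lemma}\label{lem:M1}
(M1) holds in every environment.
\end{lemma}

\begin{proof}
Let $E$ and a $v$-optimal $G$ be finitely supported, and let $Q$ be the $v$-price of $E$. Let $P$ be the $u$-price of $G$, and let $F$ be finitely supported and $u$-optimal for $G$. Compose the two policies. For a composite message with mean $x$, let $[\underline y,\bar y]$ be the hull of the atoms of $G$ that it uses, and let $[a,b]\supseteq[\underline y,\bar y]$ be the hull of the atoms of $E$ that it uses. We have $P=T_x$ on $[\underline y,\bar y]$.

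Start from the finite set of points $(y,P(y))$, where $y$ ranges over the atoms of $G$. For each composite message in turn, add $(b,T_x(b))$ if $b>\bar y$, and add $(a,T_x(a))$ if $a<\underline y$. We claim that at each stage all points are high and their lower convex envelope $C$ majorizes $u$. This is true at the start. By symmetry, it suffices to consider the addition of $(b,T_x(b))$.

The atom $b$ belongs to a message of the first policy whose mean is at most $\bar y$. So $b$ is linked to $\bar y$. By Lemma \ref{lem:slopes} with $t=\underline y$, we have $u'(x)\ge u'(\bar y)$ and $T_x\ge T_{\bar y}\ge u$ on $[\bar y,b]$. Thus the new point is high, and $T_x\ge u$ on $[x,b]$.

The current envelope $C$ touches $u$ at $x$, so $C\ge T_x$ on its domain. Consider the chord between the new point and an old point $(t,p)$. It lies weakly above $T_x$.
\begin{itemize}
\item If $x\le t\le b$, the chord therefore majorizes $u$.
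\item If $t<x$, it majorizes $u$ on $[x,b]$. It is at least $C$ at both $t$ and $x$, so it also majorizes $u$ on $[t,x]$.
\item If $t>b$, its slope is at least $u'(x)\ge u'(\bar y)$, and Lemma \ref{lem:key} applies.
\end{itemize}
This proves the claim.

The final envelope $C$ is a convex majorant of $u$ on the hull of $E$, and $C\le T_x$ on the hull of each composite message. Hence $W_u(E)\le\int C\,dE\le\int u\,dF=W_u(G)$. Lemma \ref{lem:finite} completes the proof.
\end{proof}

\subsection*{Sufficiency for (M2)}

The next lemma perturbs an environment so as to break ties in society $u$.

\begin{lemma}\label{lem:lower}
Let $\nu$ be finitely supported, with largest atom $b$, $u$-price $P$, and $v$-price $Q$.
\begin{itemize}
\item[(i)] If $P(b)=u(b)$, then $Q(b)=v(b)$.
\item[(ii)] If $P(b)>u(b)$, then for small $\eps>0$ there is a finitely supported $\nu_\eps$ with largest atom $b$ whose prices satisfy $P_\eps(b)=P(b)-\eps$ and $P_\eps'(b-)<P'(b-)$. As $\eps\to0$, we have $Q_\eps(b)\to Q(b)$. If $Q(b)>v(b)$, we also have $Q_\eps'(b-)\to Q'(b-)$.
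\end{itemize}
\end{lemma}

\begin{proof}
Compose policies for $\nu$ as in the proof of Lemma \ref{lem:M1}. The composite policy is $u$-optimal. Take a composite message that uses $b$. Let $x$ be its mean, $[s,b]$ its hull, and $\underline y$ the lowest atom of $G$ that it uses. Let $k$ and $y$ be the largest contacts of $P$ and $Q$, respectively. Then $s\le\underline y\le x\le\min\{k,y\}$. If $x<b$, then $s<x$ and $P=T_x$ on $[s,b]$.

We claim that $k\le y$. Otherwise $y<b$, so $b$ is linked to $y$, and Lemma \ref{lem:slopes} gives $P\ge T_y\ge u$ on $[y,b]$. Hence $T_y(k)=u(k)$, and $u$ lies below its chord on $[y,k]$. By (D1), $v(k)\ge S_y(k)=Q(k)$, contradicting the choice of $y$. The claim proves (i).

For (ii), we have $k<b$. Let $\ell_\eps$ be the line through $(b,P(b)-\eps)$ of greatest slope that majorizes $u$ on $[k,b]$. Its slope is less than $u'(k)=P'(b-)$. So it majorizes $u$ on $[s,b]$ and touches it at some $x_\eps\in(k,b)$. Since $u(x_\eps)\ge P(x_\eps)-\eps$, we have $x_\eps\to k$. Any finitely supported measure on $[s,b]$ with largest atom $b$ and mean $x_\eps$ has $u$-price $\ell_\eps$. We choose such a measure $\nu_\eps$ as follows.
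\begin{itemize}
\item If $y=b$, support it on $\{\underline y,b\}$. Then $Q$ certifies that full disclosure is $v$-optimal, so $Q_\eps(b)=v(b)$.
\item If $y<b$, take $r<y$ close to $y$, and let $\rho$ be the distribution on $\{r,b\}$ with mean $y$. When $k<y$, let $\nu_\eps$ be a mixture of $\rho$ and the point mass at $\underline y$. Then $Q_\eps=Q$ on $[r,b]$. When $k=y$, let $\nu_\eps$ be a distribution on $\{r,b\}$. Then $\nu_\eps\to\rho$, and $Q_\eps\to Q$ on $[r,b]$ by Lemma \ref{lem:price}(iii).\qedhere
\end{itemize}
\end{proof}

Let $\nu_L$ and $\nu_R$ be nonzero and finitely supported. Suppose that the largest atom $b$ of $\nu_L$ is below the smallest atom $a$ of $\nu_R$. Call the pair \emph{$f$-separated} if $W_f(\nu_L+\nu_R)=W_f(\nu_L)+W_f(\nu_R)$. In that case, by uniqueness, the price of the sum consists of the two prices joined by a segment over $[b,a]$, which we call the \emph{bridge}. Conversely, the pair is $f$-separated if the two prices extend to a common convex majorant.

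We also use a gluing fact. Convex majorants of a smooth $f$ on adjacent intervals form a convex majorant if both touch $f$ at the common endpoint, because their slopes there lie on either side of the derivative of $f$.

\begin{lemma}\label{lem:sep}
Every $u$-separated pair is $v$-separated.
\end{lemma}

\begin{proof}
Let $B$ be the $u$-bridge.

\emph{Step 1.} Suppose that $B>u$ on $(b,a)$, and that each of $b$ and $a$ is either a kink of the joined $u$-price or an endpoint of its domain. By Lemma \ref{lem:price}(ii), no $u$-optimal message uses atoms from both sides. So for $X\in(b,a)$, every $u$-optimal $F$ has $I_F(X)=I_{\nu_L+\nu_R}(X)$. By (M1), so does every $v$-optimal $G$. Hence no $v$-optimal message uses both sides, and the pair is $v$-separated.

\emph{Step 2.} Suppose that $B>u$ on $[b,a]$. Apply Lemma \ref{lem:lower}(ii) to $\nu_L$ and its mirror image to $\nu_R$, with the same small $\eps$. The new pair has bridge $B-\eps$ and satisfies the hypotheses of Step 1. Let $\eps\to0$. The segment joining the original $v$-prices then majorizes $v$ on $[b,a]$. The joined function is convex at $b$: use the convergence of slopes if $b$ is not a contact, and the gluing fact if it is. The same holds at $a$.

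\emph{Step 3.} Otherwise, let $k_1\le k_2$ be the first and last contacts of $B$. We claim that the $v$-price of $\nu_L$ extends to a convex majorant up to $k_1$ that touches $v$ there. If $k_1=b$, this is Lemma \ref{lem:lower}(i). If $k_1>b$, let $a_\eps$ be the first point after $b$ at which $u=B-\eps$. Then $a_\eps\to k_1$. Apply Step 1 to $\nu_{L,\eps}$ and the point mass at $a_\eps$, and pass to the limit as in Step 2.

In the same way, the $v$-price of $\nu_R$ extends down to $k_2$. By (D1), $v$ lies below its chord on $[k_1,k_2]$. The gluing fact joins the three pieces.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Clearly (a) implies (b), and (b) implies (c) by Lemma \ref{lem:nec}. Assume (c). Lemma \ref{lem:M1} gives (M1).

For (M2), let $E$ and a $u$-optimal $F$ be finitely supported. We use induction on the number of atoms of $F$. Take a finitely supported $v$-optimal $G$. If $F\preceq G$, as is the case when $F$ has one atom, we are done. Otherwise define $\tilde E$ by $I_{\tilde E}=\max\{I_F,I_G\}$. It is finitely supported and $F,G\preceq\tilde E\preceq E$. So $W_u(\tilde E)=W_u(E)$ and $W_v(\tilde E)=W_v(E)$.

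Choose $X$, not an atom of $F$, with $I_F(X)>I_G(X)$. Then $F$ has atoms on both sides of $X$, and $I_{\tilde E}=I_F$ is affine near $X$. Splitting at $X$ gives $F=F_L+F_R$ and $\tilde E=\nu_L+\nu_R$, with $F_L\preceq\nu_L$ and $F_R\preceq\nu_R$. Since $F$ is $u$-optimal for $\tilde E$, superadditivity shows that each part is $u$-optimal and that the pair is $u$-separated. By induction, there are $G_L\succeq F_L$ and $G_R\succeq F_R$ that are $v$-optimal for $\nu_L$ and $\nu_R$. By Lemma \ref{lem:sep}, $G_L+G_R$ attains $W_v(\tilde E)=W_v(E)$. Lemma \ref{lem:finite} now gives (a).

The last assertion of the theorem follows from Example \ref{ex}, which is verified below.
\end{proof}

\section{Proofs for Section \ref{sec:shapes}}

\begin{proof}[Proof of Proposition \ref{prop:GM}]
(i) If $u'$ is single-peaked, a nontrivial reach $J_u(y)$ occurs only to the right of the peak and contains $[y,1]$. If $u'$ is single-dipped, it occurs only to the left of the trough and contains $[0,y]$. In a crater, neither $y$ nor $w$ lies in the reach of the other. So there are no craters.

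Suppose that (D1) fails on $[a,b]$. For every $\sigma$ near the slope of the chord of $v$, the function $v(z)-\sigma z$ has an interior maximizer $y$ on $[a,b]$. Different slopes give different maximizers. For each of them, $[a,b]\subseteq J_v(y)\subseteq J_u(y)$, which forces $T_y$ to be the chord of $u$. This is impossible, because $u'$ takes each value at most twice.

(ii) By (i), we need only check (D2). Let $J_v(y)$ be nontrivial. In the single-peaked case, $[y,1]\subseteq J_u(y)$. Let $\lambda>0$ be a subgradient of $\alpha$ at $v'(y)>0$. For $a<y$,
\[
T_y(a)-u(a)=\int_a^y\bigl(u'(z)-u'(y)\bigr)dz\ge\lambda\int_a^y\bigl(v'(z)-v'(y)\bigr)dz=\lambda\bigl(S_y(a)-v(a)\bigr).
\]
In the single-dipped case, $[0,y]\subseteq J_u(y)$. A subgradient $\lambda>0$ at $u'(y)$ gives $S_y(b)-v(b)\le\lambda(T_y(b)-u(b))$ for $b>y$.

(iii) Let $u'=\alpha\circ v'$, and suppose that $u'$ is not quasiconcave. Then there are $a<c<b$ in $(0,1)$ such that $c$ minimizes $u'$ on $[a,b]$ and $u'(c)<\min\{u'(a),u'(b)\}$. For small $\eta>0$, let $e$ be the first point after $c$ with $u'(e)=u'(c)+\eta$. Let $A(z)$ be the average of $u'$ on $[z,e]$, with $A(e)=u'(e)$. Then $A(c)<A(e)<A(a)$. So $A$ has an interior minimizer $y$ on $[a,e]$, and $u'(y)=A(y)<u'(e)$.

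By minimality, $u$ lies below its chord on $[y,e]$. By (D1), the average of $v'$ on $[y,e]$ is at least $v'(y)$. Since $v'$ is not constant there, the strict form of Jensen's inequality gives $A(y)>\alpha(v'(y))=u'(y)$, a contradiction.

If instead $v'=\alpha\circ u'$ and $u'$ is not quasiconvex, the mirror construction gives an interval $[e,y]$ on which $u$ lies below its chord and $u'$ is nonconstant with average $u'(y)$. The average of $v'$ there is at most $v'(y)$ by (D1), and exceeds $v'(y)$ by Jensen's inequality.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:analytic}]
Each of (i) and (ii) implies (D1)--(D3). Conversely, assume (D1)--(D3), and suppose that a crater with $y<X<w$ has $X\in\inte J_v(y)$. Put $r=\max J_v(y)<w$ and $t=\max J_u(w)$.

For $X'\in(X,r)$, take the line through $(X',T_y(X'))$ of least slope that majorizes $u$ on $[r,t]$. It is steeper than $T_y$ and lies strictly above $T_w$ to the right of $w$. So it touches $u$ at some $w'\in(r,w]$, and (D3) applies to the crater $(y,X',w')$. Different points $X'$ give different points $w'$.

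Put $\tilde u=u-T_y$ and $\tilde v=v-S_y$. At each such $w'$, we have $\tilde u(w')=(w'-X')\tilde u'(w')$ and $\tilde v(w')=(w'-X')\tilde v'(w')$. Thus $\tilde u\tilde v'-\tilde v\tilde u'$ has infinitely many zeros in $[r,w]$ and vanishes identically. Hence $\tilde v=\lambda\tilde u$, and $\lambda>0$ by \eqref{eq:slope}. Both densities integrate to one, which gives (i).
\end{proof}

\begin{proof}[Verification of Example \ref{ex}]
Up to positive scaling and an affine term, $u(z)=2\beta^2z^2-z^4$ and $v(z)=2\gamma^2z^2-z^4$ on $[-1,1]$. Since $v-u$ is strictly convex, (D1) and (D2) hold.

With two support points, the ranking is a known consequence of the convexity of $v-u$ \citep{Y}. Indeed, the prices $P$ and $Q$ are then affine. The strictly concave function $Q-P-(v-u)$ is nonnegative on the support of any $u$-optimal $F$ and nonpositive on that of any $v$-optimal $G$. So $G$ has no mass in the interior of the hull of $F$, and $F\preceq G$.

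Next, the identity
\[
T_y(z)-u(z)=(z-y)^2\bigl[(z+y)^2+2(y^2-\beta^2)\bigr]
\]
shows that every crater has $|y|<\beta$. If $\gamma\ge\sqrt3\beta$, then $v$ is strictly convex on $(-\beta,\beta)$, so $J_v(y)=\{y\}$ and (D3) holds vacuously.

If $\gamma<\sqrt3\beta$, choose $y\in(-\beta,-\gamma/\sqrt3)$. Both functions are strictly concave near $y$, and $u'(y)<0$. Take $X>y$ close to $y$. The line through $(X,T_y(X))$ of least slope that majorizes $u$ on $[X,1]$ has positive slope, since $T_y(X)<u(\beta)=\max u$. It therefore touches $u$ at some $w\in(X,\beta]$. So $(y,X,w)$ is a crater with $X\in\inte J_v(y)$, and neither alternative in Proposition \ref{prop:analytic} holds.
\end{proof}

\section{Proofs for Section \ref{sec:kinks}}

\begin{proof}[Proof of Theorem \ref{thm:four}]
A \emph{frame} is a convex majorant $Q$ of $v$ on an interval $[s_0,s_n]$, together with knots $s_0<\dots<s_n$, such that $Q$ equals a line $m_i$ on each \emph{piece} $[s_{i-1},s_i]$. For a finitely supported measure $G$ on the contacts of $Q$, let $\hat G$ be obtained by spreading each atom to the ends of its piece while preserving its mean. Then $G$ is $v$-optimal for $\hat G$. The frame is \emph{bad} if $W_u(\hat G)>W_u(G)$ for some such $G$.

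If (M1) fails, it fails for some finitely supported $E$ and $G$. A $v$-price of $E$, with its kinks and endpoints as knots, is then a bad frame, because $E\preceq\hat G$. Take a bad frame with the fewest pieces $n$, and a witness $G$. By hypothesis, $n\ge4$. By minimality, every interior knot is a kink, and $G$ has atoms below $s_1$ and above $s_{n-1}$. Put $z=s_2$.

\emph{Step 1: smaller frames admit fits.} Take a frame with fewer than $n$ pieces. Let $Y$ be a finite set of its contacts that has a point below the second knot and a point above the penultimate knot. Let $C$ be a convex majorant of $u$ on the hull of $Y$. We claim that there is a \emph{fit}: a convex majorant $P$ of $u$ on the frame's interval, affine on each piece, with $P\le C$ on $Y$.

Let $\mathcal P$ be the set of convex majorants of $u$ that are affine on each piece. The set $\{P|_Y:P\in\mathcal P\}+\mathbb R_+^Y$ is convex. It is closed, because $P\ge\min u$, so upper bounds on $Y$ bound $P$ at both end knots. If it excludes $C|_Y$, there is a measure $H$ on $Y$ with $\int C\,dH<\inf_{\mathcal P}\int P\,dH$. After a small perturbation, $H$ charges every point of $Y$. A $u$-price of $\hat H$ then belongs to $\mathcal P$, so $W_u(H)\le\int C\,dH<W_u(\hat H)$. This contradicts minimality.

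\emph{Step 2: normalization.} We may assume that each of pieces 2 and 3 has either an interior contact or contacts at both ends.

Suppose that piece $i$ does not, and write $Q=\max_jm_j$. While the piece has no contact, translate $m_i$ down. While its only contact is an endpoint $e$, lower it by rotating $m_i$ about $e$, for as long as $Q\ge v$. During these moves the neighboring pieces grow and $\hat G$ becomes more spread out, so the frame stays bad. By minimality the piece cannot disappear.

The process therefore stops either with the desired property, or with a single endpoint contact $e$ that blocks further rotation. In the latter case, suppose that $e=s_i$; the other case is symmetric. Replace $m_i$ by $m_i+\eps(\cdot-e)+\eta_\eps$, where $\eta_\eps>0$ is the least constant for which this line majorizes $v$ on the piece. The new line touches $v$ at some $e_\eps<e$, and $e_\eps\to e$ as $\eps\to0$. For small $\eps$, the point $e_\eps$ is interior to the new piece, and any given finite set of contacts other than $e$ survives. Move any atom of $G$ at $e$ to $e_\eps$. By continuity of $W_u$, the frame remains bad.

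Apply this procedure to piece 2 and then to piece 3. If piece 2 loses its property, then piece 3 has gained an interior contact, which survives a second treatment of piece 2.

Add small atoms to $G$ at the contacts just obtained, and at $z$ if it is a contact. Let $Y$ be the support of $G$, and let $y_-<z<y_+$ be the nearest points of $Y$ on either side of $z$. They lie in pieces 2 and 3, and are interior to those pieces if $z\notin Y$.

\emph{Step 3: reduction to gluing.} Let $C$ be a $u$-price of $G$. Fix a finite $u$-optimal policy for $G$, and call the hulls of its messages \emph{blocks}. We will construct a fit $P$ to $C$ on the whole frame. This gives the contradiction $W_u(\hat G)\le\int P\,dG\le W_u(G)$. We repeatedly use the following consequence of convexity.
\begin{itemize}
\item[($*$)] Suppose that a line touches $u$ in the interior of an interval. A convex majorant of $u$ that is at most this line at both ends of the interval equals it throughout.
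\end{itemize}
In particular, a fit that is at most $C$ at both ends of a block equals $C$ on the block. This also holds for one-point blocks, where $C=u$.

A \emph{left fit} is a fit on $[s_0,z]$ for the set $Y\cap[s_0,z]$. Define a \emph{right fit} symmetrically. Both exist by Step 1. For $t\in Y$ with $t>z$, follow $Q|_{[s_0,z]}$ by the chord of $Q$ from $z$ to $t$. This is a frame with three pieces. So some left fit \emph{extends to $t$}, as a convex majorant with $P(t)\le C(t)$. The mirror construction has $n-1$ pieces, so some right fit extends to any given point of $Y$ below $z$.

If $z$ is interior to a block, extend a left fit to its upper end and a right fit to its lower end. Both equal $C$ on the block, so they glue at $z$. Suppose next that $z\in Y$ is interior to no block. Choose the fits, extended if necessary, to cover a block that contains $z$. Then the left fit equals $C$ at $y_-$ and $z$, and the right fit equals $C$ at $z$ and $y_+$. Again they glue.

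We may therefore assume that no block contains $z$. Then every left fit equals $C$ at $y_-$, every right fit equals $C$ at $y_+$, and $C$ is affine on $[y_-,y_+]$, with slope $d$, say. It suffices to find a left fit and a right fit with a common value at $z$ that is at most $C(z)$.

\emph{Step 4: the possible values at $z$.} Suppose that $C(y_+)>u(y_+)$. Then there is a nontrivial block $[y_+,\bar y]$, on which $C$ equals a line $\ell_+$. Every right fit has value $\ell_+(z)\le C(z)$ at $z$. A left fit that extends to $\bar y$ has value at least $\ell_+(z)$ at $z$, because it is at most $\ell_+$ at $\bar y$ and at least $\ell_+$ at a contact inside the block. If $C(y_-)>u(y_-)$, define $\ell_-$ symmetrically.

Suppose that $C(y_-)=u(y_-)$. Let $t_-$ be the largest point of $[s_0,s_1]$ where $m_2=v$. It exists because $v>m_2$ at an atom of $G$ below $s_1$. Note that $m_2\ge v$ on $[t_-,z]$. Let $\sigma$ be the greatest slope of a line through $(y_-,u(y_-))$ that majorizes $u$ on $[t_-,y_-]$. It is finite because a left fit supports $u$ near $y_-$.

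The \emph{left substitution} makes three changes. It replaces the first two pieces by the single piece $m_2$ on $[t_-,z]$. It replaces the points of $Y$ below $z$ by $\{t_-,y_-\}$. It replaces $C$ to the left of $y_-$ by the line through $(y_-,u(y_-))$ with slope $\min\{\sigma,d\}$.

After this substitution, every fit touches $u$ at $y_-$. Its slope there is at most $\sigma$ because it majorizes $u$, at most $d$ by convexity, and at least $\min\{\sigma,d\}$ by the bound at $t_-$. So its value at $z$ is
\begin{equation}\label{eq:pin}
h_-=u(y_-)+\min\{\sigma,d\}(z-y_-)\le C(z).
\end{equation}
The new frame has $n-1$ pieces, so some right fit has value $h_-$ at $z$. Symmetrically, if $C(y_+)=u(y_+)$, the right substitution forces a value $h_+$ at $z$, and some left fit has this value.

\emph{Step 5: gluing.} If $C>u$ at both $y_-$ and $y_+$, Step 4 gives $\ell_-(z)\ge\ell_+(z)\ge\ell_-(z)$, and we are done. If $C=u$ at both points, make both substitutions. A fit on the resulting two-piece frame shows that $h_-=h_+$, and we are done again.

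By symmetry, it remains to rule out the case $C(y_-)=u(y_-)$ and $C(y_+)>u(y_+)$. In this case Step 4 gives $h_-=\ell_+(z)$. Choose $p$ strictly between $u(y_+)$ and $C(y_+)$. Through $(y_+,p)$, draw the line $\tilde\ell$ of least slope that majorizes $u$ on $[y_+,\bar y]$, and the line $\tilde c$ of greatest slope that majorizes $u$ on $[y_-,y_+]$. The line $\tilde\ell$ is steeper than $\ell_+$ and touches $u$ in $(y_+,\bar y)$. The line $\tilde c$ has slope $\tilde d<d$. Hence
\begin{equation}\label{eq:contra}
\tilde\ell(z)<\min\{h_-,\tilde c(z)\}.
\end{equation}

Consider the frame made of $m_2$ on $[t_-,z]$, then $m_3$ up to $\min\{s_3,\bar y\}$, and then the chord of $Q$ up to $\bar y$ if $\bar y>s_3$. It has at most three pieces. Use the contacts $\{y_-,y_+,\bar y\}$ and the majorant $\max\{\tilde c,\tilde\ell\}$. By ($*$), every fit has value $\tilde\ell(z)$ at $z$. If $\tilde c$ touches $u$ in $(y_-,y_+)$, then ($*$) also gives the value $\tilde c(z)$, contradicting \eqref{eq:contra}. Otherwise $\tilde c(y_-)=u(y_-)$, and we make the left substitution with $\tilde d$ in place of $d$. By \eqref{eq:pin}, a fit then has value $\min\{h_-,\tilde c(z)\}$ at $z$, which again contradicts \eqref{eq:contra}.
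\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:kink}]
On $[-1,1]$, let
\[
u(z)=|z|-|z|\,(2|z|-1)^2(9|z|+2)=-|z|-z^2+28|z|^3-36z^4,\qquad v(z)=z^2-\frac{|z|}{200}.
\]
Adding a large multiple of $z$ and normalizing turns these into value functions on $[0,1]$ without changing optimal policies. Each is the value function of a society with a common prior and suitably distributed costs.

Put $N=[-\frac1{100},\frac1{100}]$. The function $u$ is strictly concave on $N$. Also $u(z)\le|z|$, with equality at $0$ and $\pm\frac12$. The function $v$ is strictly convex on each side of zero. So a $v$-optimal message with a nontrivial hull $[a,b]$ has mean zero. Comparing $v(0)$ with the chord gives $b-a\le\frac1{100}$, so that $[a,b]\subseteq N$.

Let $E$ have at most three atoms, let $F$ be $u$-optimal, and let $G$ be $v$-optimal. We show that $F\preceq G$. This is clear if $G=E$. It is also clear if $E$ is supported in $N$, since $F$ is then a point mass. By symmetry, we may assume that $E$ has atoms $a<0<b$ in $N$ and an atom $t>\frac1{100}$, which $G$ reveals.

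If the smallest contact $x$ of a $u$-price is negative, the tangent at $x$ has slope above one and lies strictly above $u$ on $(x,1]$. There is then no other contact, and $F$ is a point mass. Otherwise $F$ is supported in $[0,t]$. Then $I_F=0\le I_G$ on $[-1,0]$, and $I_F\le I_E=I_G$ on $[b,1]$. On $[0,b]$, $I_G$ is affine and $I_F$ is convex. Hence $F\preceq G$.

Now let $\delta=\frac1{1000}$, and let $E$ be the symmetric distribution on $\{\pm\delta,\pm1\}$ with $\int|z|\,dE=\frac12$. Revealing only the sign shows that $W_u(E)\ge\frac12$. Let $G$ pool $\pm\delta$ at zero and reveal $\pm1$. It is $v$-optimal, as certified by the convex majorant that vanishes on $[-\delta,\delta]$ and runs linearly from there to $(\pm1,v(1))$. But $W_u(G)\le\int|z|\,dG<\frac12$, so (M1) fails.
\end{proof}

\begin{thebibliography}{99}

\bibitem[Alonso and C\^amara(2016)]{AC}
Alonso, R., and O. C\^amara (2016). ``Bayesian Persuasion with Heterogeneous Priors.'' \emph{Journal of Economic Theory} 165, 672--706.

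\bibitem[Blackwell(1953)]{B}
Blackwell, D. (1953). ``Equivalent Comparisons of Experiments.'' \emph{Annals of Mathematical Statistics} 24, 265--272.

\bibitem[Curello and Sinander(2026)]{CS}
Curello, G., and L. Sinander (2026). ``The Comparative Statics of Persuasion.'' arXiv:2204.07474, version of 27 November 2026.

\bibitem[Dworczak and Martini(2019)]{DM}
Dworczak, P., and G. Martini (2019). ``The Simple Economics of Optimal Persuasion.'' \emph{Journal of Political Economy} 127, 1993--2048.

\bibitem[Gitmez and Molavi(2022)]{GM}
Gitmez, A. A., and P. Molavi (2022). ``Informational Autocrats, Diverse Societies.'' arXiv:2203.12698.

\bibitem[Gitmez, Molavi, and Sonin(2025)]{GMS}
Gitmez, A. A., P. Molavi, and K. Sonin (2025). ``Propaganda and Repression in Diverse Societies.'' Working paper.

\bibitem[Kamenica and Gentzkow(2011)]{KG}
Kamenica, E., and M. Gentzkow (2011). ``Bayesian Persuasion.'' \emph{American Economic Review} 101, 2590--2615.

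\bibitem[Kolotilin(2018)]{K}
Kolotilin, A. (2018). ``Optimal Information Disclosure: A Linear Programming Approach.'' \emph{Theoretical Economics} 13, 607--635.

\bibitem[Kolotilin, Mylovanov, and Zapechelnyuk(2022)]{KMZ}
Kolotilin, A., T. Mylovanov, and A. Zapechelnyuk (2022). ``Censorship as Optimal Persuasion.'' \emph{Theoretical Economics} 17, 561--585.

\bibitem[Yoder(2022)]{Y}
Yoder, N. (2022). ``Designing Incentives for Heterogeneous Researchers.'' \emph{Journal of Political Economy} 130, 2018--2054.

\end{thebibliography}

\end{document}
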